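\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[textwidth=16.6cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Asymptotically optimal coverings of\\ $n$-permutations by $(n+k)$-permutations}
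\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For positive integers $n$ and $k$, let $\kappa(n,k)$ be the least number of permutations of length $n+k$ that together contain all permutations of length $n$ as patterns. Counting subsequences gives $\kappa(n,k)\ge n!/\binom{n+k}{k}$, and the standard random construction exceeds this bound by a logarithmic factor.

For $k=1$, Allison, Godbole, Hawley and Kay conjectured that the logarithm can be removed, and asked whether the counting bound is asymptotically exact. We prove that it is asymptotically exact for every fixed $k\ge1$. The proof adapts the random ordering construction of Tur\'an systems due to Gao, Kuang, Pikhurko and Wang. We also obtain sharp asymptotics for multiple coverings and an application to deletion codes.
\end{abstract}

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]:=\{1,\dots,n\}$, written as words. A permutation $\rho$ \emph{contains} $\pi\in S_n$ \emph{as a pattern} if some $n$ entries of $\rho$ appear in the same relative order as the entries of $\pi$. An \emph{$(n,k)$-cover} is a family $\cC\subseteq S_{n+k}$ such that every $\pi\in S_n$ is contained in a member of $\cC$. We write $\kappa(n,k)$ for the smallest size of an $(n,k)$-cover. A permutation of length $n+k$ has $\binom{n+k}{k}$ subsequences of length $n$, so
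\begin{equation}\label{eq:lower}
 \kappa(n,k)\ge \frac{n!}{\binom{n+k}{k}}=(1+o(1))\,\frac{k!}{n^{2k}}\,(n+k)!.
\end{equation}
Throughout the paper, $k$ is fixed and $n\to\infty$ unless stated otherwise.

The problem of estimating $\kappa(n,1)$ was posed by Brignall at the Permutation Patterns conference in 2011. Allison, Godbole, Hawley and Kay \cite[Theorem~2]{AGHK} proved by the alteration method that $\kappa(n,1)$ exceeds \eqref{eq:lower} by a factor of at most $(1+o(1))\ln n$. They conjectured \cite[Conjecture~4]{AGHK} that
\[
 A:=\limsup_{n\to\infty}\frac{\kappa(n,1)}{(n+1)!/n^2}
\]
is finite, and possibly at most $2$. In \cite[Section~5]{AGHK} they asked whether the limit exists and whether $A=1$, and they proposed the study of $k\ge2$. As they point out, the results on nearly perfect covers that began with R\"odl \cite{Rodl} do not apply, because the edges of the relevant hypergraph have unbounded size. Thresholds for random covers are studied in \cite{AGHK,GGHK}.

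More is known about the corresponding packing problem. Building on Levenshtein \cite{Lev}, Gabrys, Yaakobi, Farnoud, Sala, Bruck and Dolecek \cite{GYFSBD} used checksums of the descents of a permutation and of its inverse to split $S_{n+1}$ into $(n+1)^2$ classes, so that no two members of a class have a common pattern of length $n$. Every $\pi\in S_n$ is contained in exactly $n^2+1$ members of $S_{n+1}$ \cite[Lemma~1]{AGHK}. Hence a random class misses on average $(2+o(1))n!/n$ permutations, and covering these one at a time gives $A\le3$. We have not seen this consequence recorded. For $k\ge2$, we know of no earlier upper bound without a logarithmic factor.

Our main result determines $\kappa(n,k)$ asymptotically. In particular, the limit above exists and $A=1$.

\begin{theorem}\label{thm:main}
For every fixed integer $k\ge1$,
\[
 \kappa(n,k)=(1+o(1))\,\frac{n!}{\binom{n+k}{k}},\quad\text{as $n\to\infty$.}
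\]
\end{theorem}

For $\sigma\in S_s$, let $\Ext(\sigma)$ be the set of permutations in $S_{s+k}$ that contain $\sigma$. We call them the \emph{extensions} of $\sigma$. One ingredient of the proof is a colouring in which a typical colour class has the right size and covers most of $S_n$.

\begin{theorem}\label{thm:colouring}
Let $k\ge1$ and $\delta>0$ be fixed. If $n$ is large enough, then there are a finite set $G$ and a map $F\colon S_{n+k}\to G$ such that
\[
 |G|\ge(1-\delta)\frac{n^{2k}}{k!}
 \quad\text{and}\quad
 \frac1{n!}\sum_{\pi\in S_n}|F(\Ext(\pi))|\ge(1-\delta)|G|.
\]
\end{theorem}

A colour class may miss about $\delta n!$ permutations. This is far too many to cover individually, since the whole cover must have size $O(n!/n^k)$. We deal with them using the idea behind the Tur\'an systems of Gao, Kuang, Pikhurko and Wang \cite{GKPW}. They split a set into two halves, rank the possible modifications of both halves by one random order, and perform the modification that comes first. This always succeeds. The outcome is nevertheless rare, because the modified half has to precede every modification of the untouched half. We let two opposite corners of the diagram of a permutation compete in this way, and apply Theorem~\ref{thm:colouring} to the central part. The general plan of repairing an almost cover on a small reserved block was used earlier, in recursive form, in \cite{CEK,KSV,LRSY,Pik}.

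Section~\ref{sec:codes} gives the application to deletion codes. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:colouring}, which is proved in Section~\ref{sec:colouring}. Multiple coverings are treated in Section~\ref{sec:multiple}.

\section{Applications to deletion codes}\label{sec:codes}

In rank modulation, data is stored as the relative order of the charges in a row of memory cells. If $k$ out of $n+k$ cells are lost, then the reader sees only a pattern of the stored permutation. Such errors are called \emph{unstable deletions} in \cite{GYFSBD}. Thus an $(n,k)$-cover is a covering code for $k$ unstable deletions, and Theorem~\ref{thm:main} says that these codes asymptotically attain the sphere-covering bound. Since the balls of such a code hardly overlap, it also corrects almost all errors.

\begin{corollary}\label{cor:codes}
For every fixed $k\ge1$, there are a code $\mathcal K\subseteq S_{n+k}$ of size $(1+o(1))\,n!/\binom{n+k}{k}$ and a map $D\colon S_n\to S_{n+k}$ with the following property. If $\pi$ is the pattern left after deleting a uniformly random set of $k$ entries from $\rho\in\mathcal K$, then $D(\pi)=\rho$ with probability $1-o(1)$, uniformly in $\rho$.
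\end{corollary}

\begin{proof}
Let $\cC$ be a smallest $(n,k)$-cover. By Theorem~\ref{thm:main}, $|\cC|=(1+\eta)\,n!/\binom{n+k}{k}$ with $0\le\eta=o(1)$. Let $D(\pi)$ be any member of $\cC$ that contains $\pi$. The probability of a decoding error for $\rho\in\cC$ is at most
\[
 \theta(\rho):=1-\frac{|D^{-1}(\rho)|}{\binom{n+k}{k}}.
\]
The function $\theta$ is non-negative and its mean over $\cC$ is $1-1/(1+\eta)\le\eta$. By Markov's inequality, $\mathcal K:=\{\rho\in\cC:\theta(\rho)\le\sqrt\eta\}$ has at least $(1-\sqrt\eta)|\cC|$ members.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By \eqref{eq:lower}, only the upper bound has to be proved. We use Theorem~\ref{thm:colouring} and the following crude estimate. Much sharper estimates are due to Ray and West \cite{RW}, but we include a short proof in Section~\ref{sec:colouring}.

\begin{fact}\label{fact:ext}
Every $\sigma\in S_s$ satisfies $|\Ext(\sigma)|\ge \bigl(\frac{s}{16k}\bigr)^{2k}$.
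\end{fact}

We work with the \emph{diagram} of a permutation $\rho$, which is the set of points $(x,\rho(x))$. Every finite set of points in the plane with distinct abscissae and distinct ordinates determines a permutation, called its \emph{pattern}. The empty set gives the unique member of $S_0$. If a set of points in an open axis-parallel square has pattern $\sigma$, then any extension of $\sigma$ can be realised by adding $k$ points with non-integer coordinates inside the same square.

For $\rho\in S_\ell$ and positive integers $a,b$ with $a+b<\ell$, let $L_a(\rho)$, $M_{a,b}(\rho)$ and $R_b(\rho)$ be the patterns of the parts of the diagram that lie in
\[
 [1,a]^2,\qquad [a+1,\ell-b]^2\qquad\text{and}\qquad[\ell-b+1,\ell]^2,
\]
respectively. The length of $M_{a,b}(\rho)$ is at least $\ell-2a-2b$. Put $\cP:=\bigcup_{s=0}^{n+k}S_s$.

\begin{definition}[The family $\cC(h,\cA,\preceq)$]\label{def:cover}
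Let $1\le h\le n/8$ be an integer, let $\cA\subseteq\cP$, and let $\preceq$ be a total order on $\{1,2\}\times\cP$. Put
\[
 \cU:=\bigcup_{s=n-4h}^{n}\{\sigma\in S_s:\Ext(\sigma)\cap\cA=\emptyset\}.
\]
A permutation $\rho\in S_{n+k}$ belongs to $\cC(h,\cA,\preceq)$ if and only if it satisfies one or more of the following:
\begin{enumerate}
\item[\textup{(i)}] $M_{h,h}(\rho)\in\cA$;
\item[\textup{(ii)}] $M_{h+k,h}(\rho)\in\cU$, and $(1,L_{h+k}(\rho))\preceq(2,\tau)$ for all $\tau\in\Ext(R_h(\rho))$;
\item[\textup{(iii)}] $M_{h,h+k}(\rho)\in\cU$, and $(2,R_{h+k}(\rho))\preceq(1,\tau)$ for all $\tau\in\Ext(L_h(\rho))$.
\end{enumerate}
\end{definition}

Condition (i) serves the permutations whose central pattern is covered by $\cA$. Conditions (ii) and (iii), modelled on \cite[Definition~3.1]{GKPW}, serve the others. The covering property does not depend on how the parameters are chosen.

\begin{lemma}\label{lem:cover}
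Every family $\cC(h,\cA,\preceq)$ is an $(n,k)$-cover.
\end{lemma}

\begin{proof}
Let $\pi\in S_n$ and $\sigma:=M_{h,h}(\pi)$. The length of $\sigma$ lies between $n-4h$ and $n$. If $\sigma\notin\cU$, then $\sigma$ has an extension $\tau\in\cA$. Realise $\tau$ by adding $k$ points to the diagram of $\pi$ inside $(h+\frac12,n-h+\frac12)^2$. The pattern $\rho$ of the resulting set contains $\pi$ and has $M_{h,h}(\rho)=\tau$, so it satisfies (i).

Now let $\sigma\in\cU$, and consider the $\preceq$-least element of
\[
 \bigl(\{1\}\times\Ext(L_h(\pi))\bigr)\cup\bigl(\{2\}\times\Ext(R_h(\pi))\bigr).
\]
Suppose that it is $(1,\tau)$. Realise $\tau$ by adding $k$ points inside $(\frac12,h+\frac12)^2$. The resulting extension $\rho$ of $\pi$ has
\[
 L_{h+k}(\rho)=\tau,\qquad M_{h+k,h}(\rho)=\sigma\qquad\text{and}\qquad R_h(\rho)=R_h(\pi).
\]
By the choice of $\tau$, it satisfies (ii). If the least element is $(2,\tau)$, then adding points in the upper right corner gives in the same way an extension that satisfies (iii).
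\end{proof}

To bound the size, we choose both $\cA$ and $\preceq$ at random. Part (b) of the next lemma is needed only in Section~\ref{sec:multiple}.

\begin{lemma}\label{lem:random}
Fix $\eta>0$. For all large $n$, there is a random $(n,k)$-cover $\cC$ such that
\begin{enumerate}
\item[\textup{(a)}] $\bbE\,|\cC|\le(1+\eta)\,k!\,n^{-2k}\,(n+k)!$, and
\item[\textup{(b)}] $\bbP(\rho\in\cC)=O(n^{-2k})$, uniformly over all $\rho$ outside a fixed set $\cB\subseteq S_{n+k}$ of size at most $e^{-\Omega(n)}(n+k)!$.
\end{enumerate}
The implicit constants depend only on $k$ and $\eta$.
\end{lemma}

\begin{proof}
First choose $\e\in(0,1/8)$ small, put $C:=(32k/\e^2)^{2k}$, and then choose $\delta>0$ small, so that
\begin{equation}\label{eq:constants}
 \frac{k!}{(1-\delta)(1-4\e)^{2k}}+2C\delta<(1+\eta)\,k!.
\end{equation}
Let $h:=\lfloor\e n\rfloor$. For every $s$ with $n-4h\le s\le n$, let $F_s\colon S_{s+k}\to G_s$ be given by Theorem~\ref{thm:colouring}, and pick $\gamma_s\in G_s$ uniformly at random. Put $\cA:=\bigcup_sF_s^{-1}(\gamma_s)$. Let $\preceq$ be a uniformly random total order, independent of $\cA$. By Lemma~\ref{lem:cover}, $\cC:=\cC(h,\cA,\preceq)$ is an $(n,k)$-cover.

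Let $\cB$ consist of those $\rho\in S_{n+k}$ for which $L_h(\rho)$ or $R_h(\rho)$ has length less than $\e^2n/2$. For uniformly random $\rho$, each of these lengths is hypergeometric with mean $h^2/(n+k)=(\e^2+o(1))n$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, it falls below its mean by $t$ or more with probability at most $e^{-2t^2/h}$. Hence $|\cB|\le e^{-\Omega(n)}(n+k)!$.

Fix $\rho\in S_{n+k}\setminus\cB$. Condition (i) holds with probability at most
\begin{equation}\label{eq:first}
 \max_s\frac1{|G_s|}\le\frac{k!}{(1-\delta)(1-4\e)^{2k}}\,n^{-2k}.
\end{equation}
The second part of Condition (ii) asks that a specified element is the least among $1+|\Ext(R_h(\rho))|$ distinct elements. By Fact~\ref{fact:ext}, this has probability at most $Cn^{-2k}$. The first part depends only on $\cA$. Thus Condition (ii) holds with probability at most
\begin{equation}\label{eq:second}
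 Cn^{-2k}\;\bbP\bigl(M_{h+k,h}(\rho)\in\cU\bigr).
\end{equation}
The analogous bound holds for Condition (iii), and (b) follows.

Finally, let $\rho$ be uniform in $S_{n+k}$ and independent of $\cA$. Condition on the points of its diagram outside the square that defines $M_{h+k,h}(\rho)$. The other points form a uniformly random bijection between the unused abscissae and the unused ordinates. So $\sigma:=M_{h+k,h}(\rho)$ is uniform in $S_s$, where $s$ is determined by the conditioning. If $s\notin[n-4h,n]$, then $\sigma\notin\cU$. Otherwise, $\sigma\in\cU$ means that $\gamma_s\notin F_s(\Ext(\sigma))$, which has probability at most $\delta$. Therefore the sum of \eqref{eq:second} over all $\rho\in S_{n+k}$ is at most $C\delta n^{-2k}(n+k)!$, and the same is true for Condition (iii). Together with \eqref{eq:first}, this gives
\[
 \bbE\,|\cC|\le|\cB|+\left(\frac{k!}{(1-\delta)(1-4\e)^{2k}}+2C\delta\right)\frac{(n+k)!}{n^{2k}}.
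\]
Now (a) follows from \eqref{eq:constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Some outcome of the random cover in Lemma~\ref{lem:random} has size at most $(1+\eta)\,k!\,n^{-2k}(n+k)!$. Since $\eta>0$ can be taken as small as we wish, this matches \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:colouring}}\label{sec:colouring}

We cut the diagram into a bounded number of cells. One component of the colour will distinguish the sets of cells that receive the $k$ new points. The other components will distinguish the locations of the points within those cells. We begin with the second task.

The \emph{major index} $\maj(w)$ of a word $w=w_1\dots w_\ell$ of distinct real numbers is the sum of all $i$ with $w_i>w_{i+1}$. The following insertion property is well known (see e.g.\ \cite{HLR}), and is closely related to the codes in \cite{GYFSBD,Lev}.

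\begin{fact}\label{fact:maj}
Let $w$ be a word of $\ell\ge1$ distinct reals, and let $x$ be a further real. For $0\le i\le\ell$, let $\Delta_i(w)$ be the change in the major index when $x$ is inserted after the first $i$ letters of $w$. Then $\Delta_0(w),\dots,\Delta_\ell(w)$ are the numbers $0,\dots,\ell$ in some order.
\end{fact}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being clear. Write $\chi(\cdot)$ for the indicator of an inequality. Let $y$ be the last letter of $w$, and append a letter $z$. Since $\Delta_\ell(w)=\ell\chi(y>x)$, the numbers $\Delta_i(w)$ with $i<\ell$ form the set $\chi(x>y)+\{0,\dots,\ell-1\}$. For these $i$ we have $\Delta_i(wz)=\Delta_i(w)+\chi(y>z)$. So the numbers $\Delta_i(wz)$ with $i<\ell$ form the set $t+\{0,\dots,\ell-1\}$, where $t:=\chi(x>y)+\chi(y>z)$. The two remaining numbers are
\[
 \Delta_\ell(wz)=\ell\chi(y>x)+(\ell+1)\chi(x>z)-\ell\chi(y>z),
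 \qquad
 \Delta_{\ell+1}(wz)=(\ell+1)\chi(z>x).
\]
If $t=0$, then $x<y<z$ and they are $\ell$ and $\ell+1$. If $t=2$, then $x>y>z$ and they are $1$ and $0$. If $t=1$, then $\chi(y>x)=\chi(y>z)$ and they are $0$ and $\ell+1$ in some order.
\end{proof}

A \emph{grid} for a permutation of length $s$ consists of integers $0=u_0<\dots<u_m=s$ and $0=v_0<\dots<v_m=s$. \emph{Column} $i$ is the strip $u_{i-1}<x\le u_i$, \emph{row} $j$ is the strip $v_{j-1}<y\le v_j$, and \emph{cell} $(i,j)$ is their intersection. For a set $P$ of points, let $c_i(P)$ be the major index of the word of ordinates of its points in column $i$, read from left to right. Let $r_j(P)$ be the major index of the word of abscissae of its points in row $j$, read from bottom to top. A \emph{half-integer} is an element of $\bbZ+\frac12$.

\begin{lemma}\label{lem:cell}
Let $P$ be the diagram of a permutation with a grid. Suppose that cell $(i,j)$ has width $a$ and height $b$, and contains $z$ points of $P$. Then there are sets $X,Y$ of half-integers and injections $\alpha\colon X\to\{0,\dots,a\}$ and $\beta\colon Y\to\{0,\dots,b\}$ such that $X\times Y$ lies in the cell, $|X|\ge a-2z$, $|Y|\ge b-2z$, and for all $(x,y)\in X\times Y$,
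\[
 c_i(P\cup\{(x,y)\})=c_i(P)+\alpha(x)
 \quad\text{and}\quad
 r_j(P\cup\{(x,y)\})=r_j(P)+\beta(y).
\]
\end{lemma}

\begin{proof}
Let $X$ consist of the half-integers $x\in(u_{i-1},u_i)$ such that no point of $P$ in the cell has abscissa $x\pm\frac12$. Then $|X|\ge a-2z$. Adding a point $(x,y)$ of the cell, with $x\in X$ and $y$ a half-integer, inserts the letter $y$ into the word of column $i$. The neighbouring letters come from points outside row $j$, so the way they compare with $y$ does not depend on $y$. Hence the change in $c_i$ is a function $\alpha(x)$ of $x$ alone. By Fact~\ref{fact:maj}, it is injective and takes values in $\{0,\dots,a\}$. Interchanging the coordinates gives $Y$ and $\beta$.
\end{proof}

If we add several points in cells that lie in distinct rows and distinct columns, then each $c_i$ and each $r_j$ is affected by at most one of them. So Lemma~\ref{lem:cell} applies to these points separately.

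\begin{proof}[Proof of Fact~\ref{fact:ext}]
We may assume that $s\ge16k$. Take $m:=4k$ and the grid $u_i=v_i=\lfloor is/m\rfloor$. The first $k$ columns contain at most $s/4$ points of the diagram of $\sigma$. By averaging over $t\in[m]$, we can choose $t$ so that the cells $(i,i+t)$ with $i\in[k]$ contain at most $s/(4m)$ points in total, where row indices are taken modulo $m$. For each of these cells, Lemma~\ref{lem:cell} gives sets $X,Y$ of size at least
\[
 \frac sm-1-\frac s{2m}\ge\frac s{16k}.
\]
Add one point from each of the $k$ sets $X\times Y$. The number of points in each row and column is the same for all choices. Hence the resulting pattern determines all $c_i$ and $r_j$, and these determine the added points. So all choices give different extensions.
\end{proof}

To distinguish sets of cells, we label the cells by elements of an abelian group so that almost all sums of $k$ labels are different. The group may have only slightly more elements than there are $k$-sets of cells. The sets of Bose and Chowla \cite{BC} lose a factor of $k!$ here, so we need another construction.

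\begin{lemma}\label{lem:sums}
For every $\eta>0$, there are arbitrarily large integers $m$ with the following property. There are an abelian group $\Gamma$ with $|\Gamma|\le(1+\eta)m^{2k}/k!$ and a map $g\colon[m]^2\to\Gamma$ such that the sums $\sum_{e\in J}g(e)$, over the $k$-subsets $J$ of $[m]^2$, take at least $(1-\eta)m^{2k}/k!$ distinct values.
\end{lemma}

\begin{proof}
Let $q$ be a large prime. In this proof, asymptotic notation refers to $q\to\infty$. Put
\[
 N:=q^2,\qquad B:=\binom Nk,\qquad T:=\lceil B/q\rceil\qquad\text{and}\qquad d:=2T.
\]
We first label $[N]$ so that a typical sum is shared by about $q$ disjoint $k$-sets. We then replace each element by a vector space, in a way that separates these $k$-sets.

Choose $f\colon[N]\to\bbZ_T$ uniformly at random, and write $f(I):=\sum_{i\in I}f(i)$ for $I\in\binom{[N]}k$. These sums are uniform and pairwise independent, since each of two distinct $k$-sets has an element outside the other. A given $k$-set meets at most $k\binom{N-1}{k-1}=k^2B/N$ others. So the probability that it meets another $k$-set with the same sum is at most $k^2B/(NT)\le k^2/q$. The number $Z_t$ of $k$-sets with sum $t$ has mean and variance at most $q$. Hence
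\[
 \sum_{t\in\bbZ_T}\bbE\max\{Z_t-q,0\}\le T\sqrt q=o(B).
\]
We can therefore fix $f$ and discard $o(B)$ of the $k$-sets so that the remaining family $\cS$ has the following property: for every $t$, the class $\cS_t:=\{I\in\cS:f(I)=t\}$ consists of at most $q$ pairwise disjoint sets.

Let $V$ be a vector space of dimension $kd+1$ over $\bbF_q$, and write
\[
 V=V_0\oplus\bigoplus_{t\in\bbZ_T}\Pi_t,\quad\text{where }\dim\Pi_t=2\text{ for all }t.
\]
Assign to the sets $I\in\cS_t$ distinct one-dimensional subspaces $\Lambda_I$ of $\Pi_t$. For $I\in\cS_t$, let $H_I$ be the hyperplane of all vectors whose $\Pi_t$-component lies in $\Lambda_I$. For $i\in[N]$, let $W_i$ be the intersection of the hyperplanes $H_I$ with $i\in I\in\cS$, with $W_i:=V$ if there are none. Thus $W_i=V_0\oplus\bigoplus_tW_{i,t}$, where $W_{i,t}=\Lambda_I$ if $i\in I\in\cS_t$, and $W_{i,t}=\Pi_t$ if $i$ lies in no member of $\cS_t$. In particular, $W_i$ has codimension at most $T$. We claim that
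\begin{equation}\label{eq:span}
 \sum_{i\in I}W_i=H_I,\quad\text{for every }I\in\cS.
\end{equation}
For $t=f(I)$, all $W_{i,t}$ with $i\in I$ are equal to $\Lambda_I$. For $t\ne f(I)$, the set $I$ is not contained in a member of $\cS_t$. So either some element of $I$ lies in no member of $\cS_t$, or two elements of $I$ lie in different members. In both cases $\sum_{i\in I}W_{i,t}=\Pi_t$. This proves \eqref{eq:span}.

Choose independent uniformly random linear maps $A_i\colon\bbF_q^d\to W_i$. Call $I\in\cS$ \emph{full} if the images of the maps $A_i$ with $i\in I$ span $H_I$. If $I$ is not full, then some non-zero linear functional on $H_I$ vanishes on all these images. A functional that is non-zero on every $W_i$ with $i\in I$ does so with probability $q^{-kd}$, and up to scalar multiples there are fewer than $q^{kd}/(q-1)$ such functionals. There are at most $kq^T$ other non-zero functionals. By \eqref{eq:span}, each of them is non-zero on some $W_i$ with $i\in I$, so it vanishes on the images with probability at most $q^{-d}$. Thus
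\[
 \bbP(I\text{ is not full})\le\frac1{q-1}+kq^{-T}=o(1).
\]
Fix the maps $A_i$ so that $(1-o(1))B$ sets are full.

Let $m:=q^{T+1}$. Since $m^2=Nq^d$, we can identify $[m]^2$ with $[N]\times\bbF_q^d$. Define
\[
 \Gamma:=\bbZ_T\times V\qquad\text{and}\qquad g(i,\mathbf x):=(f(i),A_i\mathbf x).
\]
If $I\in\cS_t$ is full, then every element of $\{t\}\times H_I$ has the form $\sum_{i\in I}g(i,\mathbf x_i)$. Keep only the $(1-1/q)q^{kd}$ such elements whose $\Pi_t$-component is non-zero. Each of them determines $t$ and $\Lambda_I$, and hence $I$. So there are at least $(1-o(1))Bq^{kd}$ distinct sums. On the other hand, $|\Gamma|=Tq^{kd+1}\le(B+q)q^{kd}$. The lemma follows because $q=o(B)$ and $Bq^{kd}=(1+o(1))m^{2k}/k!$.
\end{proof}

It remains to choose a grid that follows the points of a permutation when new points are inserted. We attach the grid lines to minima in short windows, as in the winnowing method of \cite{SWA}. The row and column statistics are combined by Reed--Solomon parity checks, a standard device for covering codes (see e.g.\ \cite{Davydov}).

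\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Let $\eta>0$ be small in terms of $k$ and $\delta$. Fix $m$, $\Gamma$ and $g$ as in Lemma~\ref{lem:sums}, with $m$ so large that $4\,k!\,m^{-1/2}\le\eta$. Let $n$ be large and put $w:=\lfloor\sqrt n\rfloor$. By the prime number theorem, there is a prime $p$ with $n/m+w<p\le(1+\eta)n/m$. For $i\in[m-1]$, put $t_i:=\lfloor in/m\rfloor$ and
\[
 K_i:=\{t_i+1,\dots,t_i+w\},\qquad K_i^+:=\{t_i-k+1,\dots,t_i+w\}.
\]

\emph{The colouring.} Let $\rho$ be a permutation of length $n$ or $n+k$. For $i\in[m-1]$, let $u_i$ be the element of $K_i$ at which $\rho$ is smallest, and let $v_i$ be the element of $K_i$ at which $\rho^{-1}$ is smallest. These numbers define the \emph{grid of $\rho$}. We call the points of the diagram with abscissa $u_i$ or ordinate $v_i$, where $i\in[m-1]$, its \emph{markers}. Let $z_{ij}(\rho)$ be the number of points of the diagram in cell $(i,j)$, and let $c_i(\rho)$ and $r_j(\rho)$ be its column and row statistics for this grid. Put $\mathbf h_i:=(1,i,\dots,i^{k-1})\in\bbF_p^k$. As $p>m$, any $k$ of the vectors $\mathbf h_1,\dots,\mathbf h_m$ are linearly independent. Define $G:=\Gamma\times\bbF_p^k\times\bbF_p^k$ and
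\[
 F(\rho):=\Biggl(\,\sum_{i,j\in[m]}z_{ij}(\rho)\,g(i,j),\ \sum_{i\in[m]}c_i(\rho)\,\mathbf h_i,\ \sum_{j\in[m]}r_j(\rho)\,\mathbf h_j\Biggr).
\]
The required colouring is the restriction of $F$ to $S_{n+k}$. We have
\begin{equation}\label{eq:G}
 |G|=|\Gamma|\,p^{2k}\le(1+\eta)^{2k+1}\frac{n^{2k}}{k!}.
\end{equation}

\emph{Stability of the grid.} Call $\pi\in S_n$ \emph{stable} if, for every $i\in[m-1]$, the minima of $\pi$ and of $\pi^{-1}$ over $K_i^+$ are attained in $\{t_i+1,\dots,t_i+w-k\}$. The proportion of permutations that are not stable is at most $4km/w=o(1)$.

Fix a stable $\pi$ and its grid. Add to its diagram $k$ points with half-integer coordinates, in distinct rows and distinct columns, so that no new coordinate lies in any of the intervals $[t_i-k+1,t_i+w]$. Let $\rho$ be the resulting extension. The entries of $\pi$ in positions $K_i^+$ remain consecutive in $\rho$, and are moved to the right by some $\ell\in\{0,\dots,k\}$. So the positions $K_i$ of $\rho$ hold the entries from positions $K_i-\ell\subseteq K_i^+$ of $\pi$. By stability, the lowest of them is the old marker. The same argument applies to the rows. Thus $\pi$ and $\rho$ have the same markers, and $F(\rho)$ can be computed from the enlarged diagram using the grid of $\pi$.

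\emph{Counting colours.} Call a $k$-set of cells \emph{good} if its cells lie in distinct rows and distinct columns, and each contains at most $n/m^{3/2}$ points of $\pi$. At most $m^{3/2}$ cells contain more points than this. Hence the number of $k$-sets that are not good is at most
\[
 m^{3/2}\cdot m^{2k-2}+2m^{2k-1}\le\eta\,\frac{m^{2k}}{k!}.
\]
By Lemma~\ref{lem:sums}, there is a family $\mathcal J$ of at least $(1-2\eta)m^{2k}/k!$ good sets whose sums of labels are all different.

Let $J=\{(i_1,j_1),\dots,(i_k,j_k)\}\in\mathcal J$. All widths and heights in the grid of $\pi$ differ from $n/m$ by at most $w$. Apply Lemma~\ref{lem:cell} to the cell $(i_\nu,j_\nu)$ to obtain $X_\nu,Y_\nu,\alpha_\nu,\beta_\nu$, and remove from $X_\nu$ and $Y_\nu$ all elements of the intervals $[t_i-k+1,t_i+w]$. For large $n$, each of these sets still has size at least
\[
 \frac nm-w-\frac{2n}{m^{3/2}}-m(w+k)\ge(1-\eta)\frac nm.
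\]
Adding a point $(x_\nu,y_\nu)\in X_\nu\times Y_\nu$ for each $\nu\in[k]$ gives an extension $\rho$ of $\pi$ with
\[
 F(\rho)-F(\pi)=\Biggl(\,\sum_{\nu=1}^k g(i_\nu,j_\nu),\ \sum_{\nu=1}^k\alpha_\nu(x_\nu)\,\mathbf h_{i_\nu},\ \sum_{\nu=1}^k\beta_\nu(y_\nu)\,\mathbf h_{j_\nu}\Biggr).
\]
The first component determines $J\in\mathcal J$. By linear independence, the other two then determine all $\alpha_\nu(x_\nu)$ and $\beta_\nu(y_\nu)$ modulo $p$. These numbers lie in $\{0,\dots,p-1\}$ and the maps $\alpha_\nu,\beta_\nu$ are injective, so the added points are determined too. Hence different choices give different colours, and every stable $\pi$ satisfies
\[
 |G|\ge|F(\Ext(\pi))|\ge|\mathcal J|\left((1-\eta)\frac nm\right)^{2k}\ge(1-2\eta)(1-\eta)^{2k}\frac{n^{2k}}{k!}.
\]
Almost all $\pi\in S_n$ are stable. So this inequality and \eqref{eq:G} give both assertions of the theorem, provided that $\eta$ is small enough.
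\end{proof}

\section{The case of multiple coverings}\label{sec:multiple}

Let $\kappa_\lambda(n,k)$ be the smallest size of a subset of $S_{n+k}$ in which every $\pi\in S_n$ has at least $\lambda$ distinct extensions. For fixed $\lambda\ge2$, Allison, Godbole, Hawley and Kay \cite[Theorem~3]{AGHK} showed that
\[
 \kappa_\lambda(n,1)\le\bigl(\ln n+(\lambda-1)\ln\ln n+O(1)\bigr)\frac{(n+1)!}{n^2}.
\]
Independent copies of our random cover are almost disjoint. This removes both logarithmic terms and gives the correct constant, even when $\lambda$ grows with $n$.

\begin{proposition}\label{prop:multiple}
Let $k\ge1$ be fixed, and let $\lambda=\lambda(n)$ be a positive integer with $\lambda=o(n^k)$. Then
\[
 \kappa_\lambda(n,k)=(1+o(1))\,\frac{\lambda\,n!}{\binom{n+k}{k}}.
\]
\end{proposition}

\begin{proof}
The lower bound follows by the same count as \eqref{eq:lower}. For the upper bound, fix $\eta>0$ and let $\cC_1,\dots,\cC_\lambda$ be independent copies of the random cover from Lemma~\ref{lem:random}. By part (b) of that lemma,
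\[
 \bbE\,|\cC_i\cap\cC_j|\le|\cB|+O(n^{-4k})\,(n+k)!=O(n^{-4k})\,(n+k)!,\quad\text{for }i\ne j.
\]
Every $\pi\in S_n$ has an extension in each $\cC_i$. So it has at least $\lambda-e(\pi)$ distinct extensions in $\bigcup_i\cC_i$, where
\[
 e(\pi):=\sum_{i<j}|\cC_i\cap\cC_j\cap\Ext(\pi)|.
\]
By Fact~\ref{fact:ext}, we have $|\Ext(\pi)|\ge\lambda$ for large $n$. Hence adding at most $e(\pi)$ further permutations for each $\pi$ produces a family of the required kind. The expected number of added permutations is at most
\[
 \binom{n+k}{k}\sum_{i<j}\bbE\,|\cC_i\cap\cC_j|=O(\lambda^2n^{-3k})\,(n+k)!=o(\lambda n^{-2k})\,(n+k)!.
\]
By part (a) of Lemma~\ref{lem:random}, the expected size of the whole family is at most $(1+\eta+o(1))\,\lambda\,k!\,n^{-2k}(n+k)!$. Letting $\eta\to0$ finishes the proof.
\end{proof}

Our arguments use that $k$ is fixed. We do not know how quickly $k$ may grow with $n$ before the counting bound ceases to be asymptotically exact.

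\begin{thebibliography}{99}

\bibitem{AGHK}
T.~F. Allison, A.~P. Godbole, K.~M. Hawley, and B.~Kay.
Covering $n$-permutations with $(n+1)$-permutations.
\emph{Electron. J. Combin.}, 20(1), 2013. Numbering refers to arXiv:1203.5433.

\bibitem{BC}
R.~C. Bose and S.~Chowla.
Theorems in the additive theory of numbers.
\emph{Comment. Math. Helv.}, 37:141--147, 1962/63.

\bibitem{CEK}
J.~N. Cooper, R.~B. Ellis, and A.~B. Kahng.
Asymmetric binary covering codes.
\emph{J. Combin. Theory Ser. A}, 100:232--249, 2002.

\bibitem{Davydov}
A.~A. Davydov.
Construction of linear covering codes.
\emph{Problems Inform. Transmission}, 26:317--331, 1990.

\bibitem{GYFSBD}
R.~Gabrys, E.~Yaakobi, F.~Farnoud, F.~Sala, J.~Bruck, and L.~Dolecek.
Codes correcting erasures and deletions for rank modulation.
\emph{IEEE Trans. Inform. Theory}, 62:136--150, 2016.

\bibitem{GKPW}
J.~Gao, P.~Kuang, O.~Pikhurko, and Y.~Wang.
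An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems.
arXiv:2608.23967, 2026.

\bibitem{GGHK}
A.~Godbole, T.~Grubb, K.~Han, and B.~Kay.
Threshold progressions in a variety of covering and packing contexts.
arXiv:1803.09601, 2018.

\bibitem{HLR}
J.~Haglund, N.~Loehr, and J.~B. Remmel.
Statistics on wreath products, perfect matchings, and signed words.
\emph{European J. Combin.}, 26:835--868, 2005.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KSV}
M.~Krivelevich, B.~Sudakov, and V.~H. Vu.
Covering codes with improved density.
\emph{IEEE Trans. Inform. Theory}, 49:1812--1815, 2003.

\bibitem{LRSY}
A.~Lenz, C.~Rashtchian, P.~H. Siegel, and E.~Yaakobi.
Covering codes using insertions or deletions.
\emph{IEEE Trans. Inform. Theory}, 67:3376--3388, 2021.

\bibitem{Lev}
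V.~I. Levenshtein.
On perfect codes in deletion and insertion metric.
\emph{Discrete Math. Appl.}, 2:241--258, 1992.

\bibitem{Pik}
O.~Pikhurko.
Constructions of Tur\'an systems that are tight up to a multiplicative constant.
\emph{Adv. Math.}, 464:110148, 2025.

\bibitem{RW}
N.~Ray and J.~West.
Posets of matrices and permutations with forbidden subsequences.
\emph{Ann. Comb.}, 7:55--88, 2003.

\bibitem{Rodl}
V.~R\"odl.
On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{SWA}
S.~Schleimer, D.~S. Wilkerson, and A.~Aiken.
Winnowing: local algorithms for document fingerprinting.
In \emph{Proc. ACM SIGMOD}, pages 76--85, 2003.

\end{thebibliography}

\end{document}
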